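\documentclass[12pt]{amsart}
\usepackage{enumerate}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}[example]{Remark}
\newtheorem{assumption}[example]{Assumption}
\newtheorem{definition}[example]{Definition}

\theoremstyle{plain}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{lemma}[example]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\dlog}{dlog}
\let\div\relax
\DeclareMathOperator{\div}{div}

\begin{document}
\title{Dolgachev surfaces with everywhere good reduction}
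\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taking double covers of a Halphen surface over $\ZZ$, we construct simply
connected surfaces of Kodaira dimension one with smooth projective models over
the rings of integers of $\QQ(\sqrt{665})$ and $\QQ(\sqrt{793})$. We do not
decide whether such a surface exists over $\ZZ$. We show that this cannot be
ruled out by the Galois action on cohomology together with good reduction at
finitely many primes.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a smooth projective family of surfaces over the ring of integers of a
number field. A basic problem is to say which surfaces can occur as its generic
fibre. Over $\ZZ$ the first restrictions are due to Abrashkin and Fontaine
(\cite{Ab}, \cite{F}), whose theorems force $p_g=q=0$. Schr\"oer then excluded
Enriques surfaces \cite{S}, and with them Kodaira dimension zero. Bernasconi,
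Martin and Patakfalvi \cite{BMP} describe the models of negative Kodaira
dimension, and they leave open whether Kodaira dimension one or two can occur.

In this paper we study Kodaira dimension one. The simplest candidates are the
\emph{Dolgachev surfaces of type $(2,3)$}. These are the minimal elliptic
surfaces over $\PP^1$ with $\chi(\sO)=1$ and exactly two multiple fibres, of
multiplicities $2$ and $3$. Over the complex numbers they are simply connected
and have $p_g=q=0$ and $b_2=10$, see \cite{D}.

There are two natural ways to approach the problem. One is to follow Schr\"oer.
By Minkowski's theorem the Picard group of a putative model is constant, and he
derives a contradiction from this at the prime $2$. The other is to look for
examples over number fields of small degree. Sch\"utt and Schr\"oer have done so
for K3 and Enriques surfaces, see the references in \cite[\S 1]{BMP}.

Our main result, Theorem \ref{t:main}, bears on both. Let $R$ be a ring of
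$S$-integers and $\eps\in R$ a unit such that $729-64\eps$ is a nonzero square.
Put
\[
u=m^2+m+1-x,\qquad \tau=xu,\qquad G=(m-1)x+1+(2x-3)\tau+\tau^2 .
\]
We prove that the double cover
\[
z^2=u\,(\tau^3-\eps G)
\]
of the $(m,x)$-plane is birational to a Dolgachev surface that has a smooth
projective model over $R$ and Picard number $10$ over the fraction field.

Taking $\eps=\pm1$ gives smooth projective models over the full rings of
integers of $\QQ(\sqrt{665})$ and $\QQ(\sqrt{793})$. If algebraic spaces are
allowed, we get models over infinitely many quadratic fields, both real and
imaginary (Theorem \ref{t:quadratic}). We know of no earlier example of a simply
connected surface of positive Kodaira dimension with everywhere good reduction
over a quadratic field.

Taking $\eps$ rational gives Theorem \ref{t:local}: for any finite set of primes
there is a Dolgachev surface over $\QQ$ with good reduction at these primes and
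trivial Galois action on its Picard group. One such surface has good reduction
outside $11$. So the analogue of Schr\"oer's obstruction does not exist in
Kodaira dimension one, at $2$ or at any other finite set of primes. We fall
short of an example over $\ZZ$ itself, and the question of \cite{BMP} remains
open.

The two multiple fibres are produced in different ways. The triple fibre comes
from a classical Halphen pencil (see \cite[Ch.~V]{CD}), which we write down over
$\ZZ$. The double fibre comes from extracting a square root of another fibre.
In characteristic $2$ this cover is inseparable, and a Chern class computation
shows that it has only rational double points. These are removed using Artin's
simultaneous resolution \cite{Ar}. The idea of descending such a resolution by
means of flops and divisors on the generic fibre is taken from Liedtke and
Matsumoto \cite{LM}.

The paper is organised as follows. Section \ref{s:res} contains the general
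facts on families of surfaces that we need. In Section \ref{s:halphen} we
construct the Halphen surface and determine its singular fibres. In Section
\ref{s:cover} we study the double cover and prove the main theorem. Section
\ref{s:app} gives the applications and examples.

\section*{Notations and conventions}
\begin{tabular}{cl}
$K$ & a number field\\
$R$ & the ring of $S$-integers of $K$, for a finite set $S$ of primes\\
$k$ & an algebraically closed field\\
$W$ & the Halphen surface, see Definition \ref{d:W}\\
$W_c$ & the fibre $s=c$ of the morphism in Proposition \ref{p:pencil}\\
$F$ & the anticanonical divisor $C+Q$ on $W$\\
$B$ & the branch divisor, see \S\ref{ss:cover}\\
$\delta$ & the number $729-64\eps$
\end{tabular}

\medskip
Picard groups are taken over the field of definition unless we say otherwise.
A variety has good reduction at a prime if it has a smooth projective model over
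the local ring at that prime.

\section{Simultaneous resolution without base change}\label{s:res}

\subsection{Contractions in families}

\begin{lemma}\label{l:contract}
Let $Z$ be flat and projective over a Dedekind domain $A$, and let $N$ be a line
bundle on $Z$. Suppose that on each geometric fibre $Z_t$ the bundle $N$ is the
pullback of an ample bundle under a birational morphism $g_t$ with
$Rg_{t*}\sO=\sO$. Then the $g_t$ are the fibres of a morphism from $Z$ to a flat
projective $A$-scheme.
\end{lemma}

\begin{proof}
Fix $t$. For large $n$ the bundle $N^n|_{Z_t}$ is globally generated and has no
higher cohomology, so its sections lift. Hence $N$ is semiample near each point
of $\Spec A$, and therefore over $A$. The scheme $\Proj\bigoplus_n H^0(Z,N^n)$
is flat and projective, and its fibre at $t$ is $\Proj\bigoplus_n H^0(Z_t,N^n)$.
\end{proof}

\subsection{Rational double points}

We use the following consequence of the results of \cite{Ar}.

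\begin{theorem}[Artin]\label{t:artin}
Let $A$ be a complete discrete valuation ring with algebraically closed residue
field. Let $X$ be a flat projective family of surfaces over $A$ whose generic
fibre is smooth and whose special fibre has only rational double points. After a
finite extension of $A$ there are a smooth algebraic space $Y$ over $A$ and a
proper morphism $Y\to X$ which is the minimal resolution on each fibre.
\end{theorem}

The extension can be avoided if the generic fibre has enough divisors. The flop
in the next proof is Koll\'ar's \cite{K}; compare \cite[\S 4]{LM}.

\begin{proposition}\label{p:resolve}
Let $X$ be flat and projective over $R$. Suppose that its geometric fibres are
integral surfaces with at most rational double points, that $X_K$ is smooth, and
that the divisors on $X_K$ span $H^2(X_{\bar K},\QQ_\ell(1))$. Then there is a
projective morphism $Y\to X$, with $Y$ smooth over $R$, which is the minimal
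resolution on each geometric fibre.
\end{proposition}

\begin{proof}
Let $\fp$ be one of the finitely many primes at which $X$ is not smooth. By
Theorem \ref{t:artin} there is a complete discrete valuation ring $A$, with
algebraically closed residue field and faithfully flat over $R_\fp$, such that
$X_A$ has a simultaneous resolution $Y'$. Write $Y'_0$ for its special fibre.
A divisor $D$ on $X_K$ has a closure in $Y'$, which restricts to a divisor $D_0$
on $Y'_0$. This operation preserves intersection numbers, and the two fibres
have the same $b_2$. Hence it identifies $\NS(X_K)_\QQ$ with $\NS(Y'_0)_\QQ$. In
particular some $D_0$ is ample, so $Y'$ is a projective scheme. The exceptional
curves are the simple roots of a finite root system in $\NS(Y'_0)$.

We claim that $Y'$ can be changed so as to compose the map $D\mapsto D_0$ with
the reflection in any exceptional curve $\Theta$. Choose $D$ such that $D_0$ is
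the pullback of an ample class under the contraction of $\Theta$. The generic
fibre of $D$ is ample by Nakai's criterion, since no curve on it specialises
into $\Theta$. Lemma \ref{l:contract} gives a morphism $Y'\to Y''$ contracting
$\Theta$ to a double point $y$ of the special fibre. The henselisation of $Y''$
at $y$ is free of rank two over a regular local $A$-algebra, so it has an
equation $z^2+az+b=0$. The involution $\iota:z\mapsto -z-a$ acts by $-1$ on its
class group. Glue $Y''\setminus\{y\}$ to the resolution of the henselisation
twisted by $\iota$. This gives another simultaneous resolution, whose special
fibre is again the minimal resolution $Y'_0$. For every divisor, the new
specialisation agrees with the old one outside $\Theta$ and has the opposite
degree on $\Theta$. It is therefore the reflection of the old one, as claimed.

Now choose a single divisor $D$ on $X_K$ which is orthogonal to no root at any
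of the primes $\fp$. Subtracting a multiple of an ample divisor of $X$, we may
assume that $D=-Z$ with $Z$ effective. By the claim, at each $\fp$ we can choose
$Y'$ so that $D_0$ is positive on all exceptional curves. Then the closure of
$-Z$ is relatively ample over $X_A$. So for all sufficiently divisible $n$ the
scheme $Y'$ is the blow-up of $X_A$ in the schematic closure of $nZ$.

Let $Y$ be the blow-up of $X$ in the schematic closure of $nZ$. It coincides
with $X$ wherever $X$ is smooth. Schematic closures and blow-ups commute with
flat base change, so $Y_A=Y'$ at each $\fp$. Hence $Y$ is smooth over $R$.
\end{proof}

\section{A Halphen surface over the integers}\label{s:halphen}

\subsection{Nine blow-ups}

Consider $\PP^2_\ZZ$ with affine coordinates $m,x$ and line at infinity $L$. Let
$u$, $\tau$ and $G$ be the polynomials of the introduction. The line
$C=\{x=0\}$ and the conic $Q=\{u=0\}$ are smooth over $\ZZ$. The three sections
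\[
[1:0:0]=C\cap L,\qquad [0:1:0]\in Q\cap L,\qquad P=[0:1:1]\in Q
\]
are disjoint from each other and from $C\cap Q$. The line $L$ is tangent to $Q$
at the second one.

\begin{definition}\label{d:W}
Let $W$ be obtained from $\PP^2_\ZZ$ by blowing up
\begin{enumerate}[(a)]
\item three times over $[1:0:0]$, always on the strict transform of $C$;
\item five times over $[0:1:0]$, always on the strict transform of $Q$;
\item once at $P$.
\end{enumerate}
The exceptional prime divisors, in order of appearance, are called
$A_1,A_2,A_3$, then $B_1,\dots,B_5$, and $E$. Strict transforms keep their names.
\end{definition}

The scheme $W$ is smooth and projective over $\ZZ$. The form $dx\wedge dm/\tau$
has divisor $-F$, where $F=C+Q$. On every geometric fibre $A_3$, $B_5$ and $E$
are $(-1)$-curves meeting $F$ once. The other named curves are $(-2)$-curves.
The seven of them not in $F$ are disjoint from $F$ and form a diagram of type
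$E_7$, namely the chain
\[
A_2,\ A_1,\ L,\ B_2,\ B_3,\ B_4
\]
with $B_1$ attached to $B_2$.

We will need the following orders of vanishing, valid in every characteristic.
\begin{equation}\label{e:table}
\begin{array}{c|rrrrrrrrrr}
 &A_3&A_2&A_1&L&B_1&B_2&B_3&B_4&B_5&E\\ \hline
m&-1&-1&-1&-1&0&-1&-1&-1&-1&1\\
x&2&1&0&-1&-1&-2&-2&-2&-2&0\\
u&-2&-2&-2&-2&-1&-2&-1&0&1&1\\
\tau&0&-1&-2&-3&-2&-4&-3&-2&-1&1
\end{array}
\end{equation}
Indeed, $A_i$ defines the monomial valuation with weights $(1,i)$ in the
coordinates $(1/m,\,x/m)$. Likewise $B_j$ has weights $(1,j)$ in the coordinates
$(m/x,\,u/x^2)$, and $1/x$ has order $\min(j,2)$ along it.

\subsection{The genus one fibration}

\begin{proposition}\label{p:pencil}
The function $s=G/\tau^3$ defines a morphism $W\to\PP^1_\ZZ$. Over any
algebraically closed field $k$ the following hold.
\begin{enumerate}[(i)]
\item $W_\infty=3F$.
\item $W_0=A_2+2A_1+3L+2B_1+4B_2+3B_3+2B_4+\Gamma$, where $\Gamma$ is the closure
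of $\{G=0\}$. It is a $(-2)$-curve meeting only $B_4$ among the other
components, and $\Gamma\cdot E=3$.
\item Every other fibre is integral of arithmetic genus one.
\end{enumerate}
\end{proposition}

\begin{proof}
In the local coordinates $m,u$ at $P$ we have, modulo terms of order three,
\[
(m-1)x+1\equiv u-mu,\qquad (2x-3)\tau\equiv -u+mu-u^2,\qquad \tau^2\equiv u^2 .
\]
So $G$ has order at least $3$ along $E$. By \eqref{e:table} it has order at
least $0$ along $A_3$ and at least $-3$ along $B_5$. Along the curves of the
$E_7$ diagram its leading term is $\tau^2$, except along $B_4$, where it is
$\tau x(u+2)$. As $u$ is not constant on $B_4$, the order of $G$ along each of
these seven curves is exactly twice that of $\tau$.

Hence $s$ is a section of $\sO(3F)$. This bundle has degree zero on $C$ and on
$Q$, while $G|_C=1$ and $G|_Q=m^3$. So the section $s$ has no zero on $F$, in any
characteristic. This gives the morphism, statement (i), and the formula for
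$W_0$.

The divisor of $\tau$ shows that $\sO_F(F)\cong\sO_F(B_5-E)$. This is the class
of the difference of two distinct smooth points on a connected reduced curve
with trivial dualising sheaf, so it is nontrivial. Therefore no member of $|F|$
is disjoint from $F$. Since $E\cdot F=1$, it follows that the Stein
factorisation of $s$ is trivial and that $W_\infty$ is the only multiple fibre.
The fibres have arithmetic genus one by adjunction.

The surface $W_k$ has Picard number $10$, so the numbers $n_c$ of components of
the fibres satisfy $\sum(n_c-1)\le 8$. We have $n_\infty=2$ and $n_0\ge8$. Thus
$\Gamma$ and all the remaining fibres are irreducible. Intersecting $W_0$ with
its components shows that $\Gamma\cdot B_4=1$ and that $\Gamma$ meets none of the
other six. In particular $\Gamma$ is reduced. Finally
$\Gamma\cdot E=W_0\cdot E=3$.
\end{proof}

\begin{lemma}\label{l:singular}
Let $\operatorname{char}k\ne2$ and $c\in k^\times$. Then $W_c$ is singular if and
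only if $729c=64$.
\end{lemma}

\begin{proof}
Put $y=mx$, so that $y^2+xy=x^2(x-1)+\tau x$. Define $\xi$ and $r$ by
$x=1+\tau\xi$ and $r=2\xi+1-c\tau$. On $W_c$ the relation $G=c\tau^3$ becomes
$y=\tau(\xi+1-\tau r)$. Substituting and dividing by $\tau^3$ gives
$c-(3\xi+2)r-\xi^3+\tau r^2=0$. Hence $W_c$ is birational to a component of the
plane cubic
\[
c^2-c\,(\xi^3+3\xi r+2r)+r^2(2\xi+1-r)=0 .
\]
In characteristic $3$ this cubic is smooth: its $\xi$-derivative is $2r^2$, its
$r$-derivative along $r=0$ is $-2c$, and it has no point at infinity with $r=0$.
So $W_c$ is smooth, as asserted.

In characteristic $0$ and for $c=64/729$, the cubic is singular at
$(\xi,r)=(-8/45,\,64/405)$. So $W_{64/729}$ is rational, hence singular. By
specialisation it is singular in every characteristic $p\ge5$ as well. In these
characteristics the fibration is elliptic, and the Euler numbers of its singular
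fibres add up to at most $12$. The fibres $W_\infty$ and $W_0$ contribute $2$
and $9$, so there is room for only one more.
\end{proof}

\section{Dolgachev surfaces as double covers}\label{s:cover}

\subsection{The cover and its singularities}\label{ss:cover}

\begin{assumption}\label{a:eps}
We fix a unit $\eps\in R$ such that $\delta=729-64\eps$ is not zero.
\end{assumption}

On $W_R$ consider the function
\[
f=x\,(1-\eps s)=u(\tau^3-\eps G)/(xu^2)^2 .
\]
By \eqref{e:table} and Proposition \ref{p:pencil},
\[
\div f=W_{1/\eps}-3Q-2C+2A_3+A_2-L-B_1-2(B_2+B_3+B_4+B_5).
\]
So $\div f=B-2M$ for a divisor $M$, where
\[
B=W_{1/\eps}+Q+A_2+L+B_1 .
\]
Since $\eps$ is a unit, the five summands of $B$ are pairwise disjoint. We regard
$f$ as a section $\sigma$ of $\sO(2M)$ with zero divisor $B$. Let
$\pi:\widetilde X\to W_R$ be the flat double cover obtained by taking a square
root of $\sigma$.

\begin{proposition}\label{p:rdp}
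The geometric fibres of $\widetilde X$ over $R$ are integral surfaces with at
most rational double points. They are smooth except at primes dividing
$2\delta$.
\end{proposition}

\begin{proof}
We work over an algebraically closed field $k$. The divisor $B$ is reduced and
nonempty, so the cover is integral.

Suppose that $\operatorname{char}k\ne2$. The curve $B$ has at most one singular
point, a node or a cusp of $W_{1/\eps}$. It gives a singularity of type $A_1$ or
$A_2$. By Lemma \ref{l:singular} it is present only if $\delta=0$ in $k$.

Suppose that $\operatorname{char}k=2$. The singular points then lie over the zeros
of the well defined section $d\sigma$ of $\Omega^1_W(B)$. We first show that
these zeros are isolated. We have
\[
G=xm^2+(1+x+\tau)^2,\qquad dG=m^2\,dx,\qquad \partial\tau/\partial m=x .
\]
It follows that\[
\dlog f\wedge\dlog s=\dlog x\wedge\dlog s=dx\wedge dm/\tau,
\]
and this form has divisor $-F$.

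Assume that $d\sigma$ vanishes along a prime divisor $D$. As $B$ is reduced, $D$
is not contained in $B$. So the form
\[
\dlog f=\dlog x+\eps\,ds/(1+\eps s)
\]
vanishes along $D$. Since $\dlog s$ has at most simple poles, the formula for the
wedge product shows that $D\ne C$ and that $\dlog s$ does have a pole along $D$.
Thus $s$ has odd order along $D$, which leaves $D=B_3$ and $D=\Gamma$.

Along $B_3$ the function $v=1/m$ is a uniformiser and $\theta=u/m$ is not
constant. We have $x=m^2(1+(1+\theta)v+v^2)$, and $s$ vanishes to order three.
Hence $\dlog f\equiv(1+\theta)\,dv$ modulo $v$, which is not zero.

Along $\Gamma$ we have
\[
\dlog f\equiv(\tau^3+\eps xm^2)\,\frac{dx}{x\tau^3}\pmod G .
\]
The functions $x$, $m$ and $\tau$ are nonzero on $\Gamma$. In the module of
differentials of $k(\Gamma)$ we have $dx=0$, so $dm\ne0$ and
$d(\tau^3+\eps xm^2)=\tau^2x\,dm\ne0$. Hence $\tau^3+\eps xm^2$ is not zero on
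$\Gamma$. This excludes the second case too.

So the zero scheme of $d\sigma$ is finite, and its length is
\[
c_2(\Omega^1_W(B))=c_2(W)+K_W\cdot B+B^2=12+0-8=4 .
\]
At one of its points write the cover as $z^2=g(a,b)$, where $a,b$ are local
coordinates. Absorbing squares into $z$, we may assume that $g$ is a multiple of
$ab$ plus terms of order at least three. If $ab$ occurs, the singularity is of
type $A_1$. Otherwise both partial derivatives of $g$ have order at least two.
As the length is at most four, the partial derivatives of the cubic part of $g$
have no common factor. The cubic part is then a product of three distinct linear
forms, and the singularity is a rational double point of type $D_4$, see
\cite[\S24]{Li}.
\end{proof}

The cover is smooth over $R$ above the smooth components $Q$, $A_2$, $L$ and
$B_1$ of $B$. Their reduced preimages $R_1,\dots,R_4$ are disjoint families of
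$(-1)$-curves. If $H$ is ample on $\widetilde X$, then Lemma \ref{l:contract}
applies to $H+\sum(H\cdot R_i)R_i$ and contracts them to smooth points. We denote
the resulting flat projective $R$-scheme by $X$. The function $s$ descends to a
morphism $\varphi:X\to\PP^1_R$. We have
\[
2K_{\widetilde X}\sim\pi^*(2K_W+B)\sim\pi^*F+2\textstyle\sum R_i ,
\]
and therefore
\begin{equation}\label{e:canonical}
\omega_{X/R}^{\otimes6}\cong\varphi^*\sO(1).
\end{equation}

\subsection{The generic fibre}

\begin{proposition}\label{p:generic}
The surface $X_K$ is a Dolgachev surface of type $(2,3)$. If $\delta$ is a square
in $K$, then $\Pic X_K$ has rank $10$.
\end{proposition}

\begin{proof}
The orders of $f$ along $C$ and $Q$ have different parity, while those of a
function of $s$ are equal. So $f$ is not a square times a function of $s$, and
$\varphi$ has connected fibres. The general one is an \'etale double cover of a
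curve of genus one. By \eqref{e:canonical} the surface is minimal of Kodaira
dimension one. Its Euler number is $2\cdot12-8-4=12$. Hence $\chi(\sO)=1$,
$q=0$ and $b_2=10$.

The fibre over $1/\eps$ has multiplicity $2$. The fibre over $\infty$ has
multiplicity $3$, because $\pi$ is unramified at the generic point of $C$. The
fibre over $0$ has a reduced component lying over $\Gamma$, and the other fibres
are reduced. This proves the first statement.

Let $D$ be either $\Gamma$ or $W_{64/729}$. It is a geometrically rational curve
over $\QQ$ and $D\cdot E=3$. Its normalisation therefore has a closed point of
odd degree lying over $E$, and is isomorphic to $\PP^1_\QQ$. The curve $D$ misses
$C$, $A_2$, $L$ and $B_1$, which are the components of odd multiplicity in
$\div x$. So $x|_D$ is a constant times a square. Since $x=1$ on $E$, that
constant becomes a square in an extension of odd degree. Hence $x|_D$ is a
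square.

The factor $1-\eps s$ equals $1$ on $\Gamma$ and $\delta/729$ on $W_{64/729}$.
So if $\delta$ is a square, the preimage of each of these curves has two
components defined over $K$.

The chain $B_3\cup B_4\cup\Gamma$ is disjoint from $B$. Geometrically its
preimage consists of two disjoint copies, and these are defined over $K$ because
the components over $\Gamma$ are. For each of $B_3$, $B_4$, $\Gamma$ and
$W_{64/729}$ take the difference of the two components above it. These four
classes are anti-invariant, hence orthogonal to $\pi^*\Pic W_K$. The first three
span a negative definite lattice of rank three. The fourth is orthogonal to them
and has negative square by Zariski's lemma. So $\Pic\widetilde X_K$ has rank at
least $14$, and $\Pic X_K$ has rank $10$.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{t:main}
Let Assumption \ref{a:eps} hold.
\begin{enumerate}[(i)]
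\item If $\delta$ is a square in $K$, then the Dolgachev surface $X_K$ has a
smooth projective model over $R$, and the Galois group of $K$ acts trivially on
$\Pic X_{\bar K}$.
\item If $\delta$ is a square in the completion $K_\fp$ for every prime $\fp$ of
$R$ dividing $\delta$, then $X_K$ has a smooth proper model over $R$ in the
category of algebraic spaces.
\end{enumerate}
In both cases all geometric fibres of the model are minimal surfaces of Kodaira
dimension one.
\end{theorem}

\begin{proof}
(i) By Propositions \ref{p:rdp} and \ref{p:generic}, the scheme $X$ satisfies the
hypotheses of Proposition \ref{p:resolve}. This gives the model. The group
$\Pic X_{\bar K}$ is torsion free, and a subgroup of finite index is fixed by the
Galois group. So the action is trivial.

(ii) We may assume that $K'=K(\sqrt\delta)$ is a quadratic extension. Let $R'$ be
the integral closure of $R$ in $K'$, and let $\Sigma$ be the set of primes of $R$
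dividing $2\delta$. Every prime of $\Sigma$ splits in $K'$. For those dividing
$\delta$ this is the hypothesis. For those dividing $2$ it follows from Hensel's
lemma applied to $16w^2-27w+\eps$, a polynomial of discriminant $\delta$.

Remove from $\Spec R'$ the ramified primes and one of the two primes above each
element of $\Sigma$. The resulting scheme $V$ is \'etale over $R$, and it maps
isomorphically over $\Sigma$. Part (i) gives a simultaneous resolution of $X_V$,
which is an isomorphism away from $\Sigma$ by Proposition \ref{p:rdp}. By
\'etale descent it glues with the restriction of $X$ to
$\Spec R\setminus\Sigma$. The result is a smooth proper algebraic space over $R$.

Minimal resolutions of rational double points are crepant, so the last assertion
follows from \eqref{e:canonical}.
\end{proof}

\section{Applications to smooth models over rings of integers}\label{s:app}

We first invert no primes at all.

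\begin{theorem}\label{t:quadratic}
\begin{enumerate}[(i)]
\item Over each of $\QQ(\sqrt{665})$ and $\QQ(\sqrt{793})$ there is a
geometrically simply connected surface of Kodaira dimension one with a smooth
projective model over the ring of integers.
\item Let $d$ be an integer which is a nonzero square modulo $5$, $7$ and $19$.
Over $\QQ(\sqrt{665d})$ there is such a surface with a smooth proper model over
the ring of integers, in the category of algebraic spaces.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\eps=1$ and $\eps=-1$ we have $\delta=665=5\cdot7\cdot19$ and $\delta=793$.
Apply the two parts of Theorem \ref{t:main}.
\end{proof}

Next we stay over $\QQ$.

\begin{theorem}\label{t:local}
Let $T$ be a finite set of primes. There is a Dolgachev surface over $\QQ$ with
good reduction at every prime of $T$ and with trivial Galois action on its
geometric Picard group. In particular its $\ell$-adic cohomology is a sum of
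Tate twists, and is unramified at every prime other than $\ell$.
\end{theorem}

\begin{proof}
Choose an integer $w$ such that $\eps=w(27-16w)$ is nonzero and prime to every
$p\in T$. This excludes one residue class modulo $2$, one modulo $3$, and two
modulo any other prime. Then $\delta=(27-32w)^2$, and Theorem \ref{t:main}(i)
applies with $R=\ZZ[1/\eps]$.
\end{proof}

\begin{example}
Take $w=1$. The surface $z^2=u(\tau^3-11G)$ is birational to a Dolgachev surface
with a smooth projective model over $\ZZ[1/11]$. The fibre at any prime $p\ne11$
is a minimal surface of Kodaira dimension one with $p^2+10p+1$ points over
$\mathbb{F}_p$. Similarly $w=-1$ gives a model over $\ZZ[1/43]$.
\end{example}

\begin{remark}
To obtain a model over $\ZZ$ from Theorem \ref{t:main}, one of $729\mp64$ would
have to be a square. So a surface over $\ZZ$, if there is one, needs a different
construction.
\end{remark}

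\begin{thebibliography}{BMP}

\bibitem[Ab]{Ab} V. Abrashkin, \textit{Modular representations of the Galois
group of a local field, and a generalization of the Shafarevich conjecture},
Math. USSR Izv. \textbf{35} (1990).

\bibitem[Ar]{Ar} M. Artin, \textit{Algebraic construction of Brieskorn's
resolutions}, J. Algebra \textbf{29} (1974), 330--348.

\bibitem[BMP]{BMP} F. Bernasconi, G. Martin and Zs. Patakfalvi, \textit{On
surfaces with smooth projective models over $\ZZ$}, arXiv:2601.13277.

\bibitem[CD]{CD} F. Cossec and I. Dolgachev, \textit{Enriques surfaces I},
Progress in Mathematics \textbf{76}, Birkh\"auser (1989).

\bibitem[D]{D} I. Dolgachev, \textit{Algebraic surfaces with $q=p_g=0$}, in
Algebraic surfaces (C.I.M.E., 1977), Liguori (1981).

\bibitem[F]{F} J.-M. Fontaine, \textit{Sch\'emas propres et lisses sur $\ZZ$}, in
Proceedings of the Indo-French Conference on Geometry (Bombay, 1989), Hindustan
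Book Agency (1993).

\bibitem[K]{K} J. Koll\'ar, \textit{Flops}, Nagoya Math. J. \textbf{113} (1989),
15--36.

\bibitem[LM]{LM} C. Liedtke and Y. Matsumoto, \textit{Good reduction of K3
surfaces}, Compositio Math. \textbf{154} (2018), 1--35.

\bibitem[Li]{Li} J. Lipman, \textit{Rational singularities, with applications to
algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36}
(1969), 195--279.

\bibitem[S]{S} S. Schr\"oer, \textit{There is no Enriques surface over the
integers}, Ann. of Math. \textbf{197} (2023), 1--63.

\end{thebibliography}
\end{document}
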